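\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,thmtools,thm-restate}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tw}{tw}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{\bf\Large Treewidth, Vertex-Minors and Induced Circle Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every graph $H$, every graph of sufficiently large treewidth contains $H$ as a vertex-minor or contains a circle graph of large treewidth as an induced subgraph. So in every proper vertex-minor-closed class of unbounded rank-width, the unavoidable induced subgraphs of the graphs with large treewidth are exactly those for circle graphs. This answers a question of Hickingbotham, Illingworth, Mohar and Wood for every vertex-minor-closed class other than the class of all graphs. The proof associates a group generated by transvections with a minimal linkage. Either this group is large enough to produce $H$, or a symmetric group appears, from which we build a chord diagram. We also show that every graph of sufficiently large treewidth has an induced subgraph with treewidth at least $t$ and pathwidth $O(t)$.
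\end{abstract}

\section{Introduction}

This paper is about the induced subgraphs that cause large treewidth. The Grid Minor Theorem identifies the minors that do so, and finding its counterpart for induced subgraphs is a central problem in structural graph theory. We solve this problem for graphs excluding a vertex-minor, and on the way we prove a result about arbitrary graphs. Undefined terms are explained in Section~\ref{Prelim}.

\subsection{Theme \#1: Vertex-Minor-Closed Classes}

The \defn{usual suspects} for large treewidth are complete graphs, complete bipartite graphs, subdivided walls, and line graphs of subdivided walls. They suffice for proper minor-closed classes~\cite{AAKST} and for graphs of bounded degree~\cite{Korhonen}. Hickingbotham, Illingworth, Mohar and Wood~\cite{HIMW} showed that they suffice for a vertex-minor-closed class exactly when the class has bounded rank-width. They found the unavoidable induced subgraphs for one class of unbounded rank-width, the circle graphs, and asked what happens in the others.

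Our main result is that no new obstruction appears in any proper class.

\begin{restatable}{thm}{Main}\label{Main}
For every graph $H$ and every $t\in\NN$ there exists $w\in\NN$ such that every graph with treewidth at least $w$ contains $H$ as a vertex-minor, or has an induced subgraph that is a circle graph with treewidth at least $t$.
\end{restatable}

Together with the description for circle graphs in~\cite{HIMW}, this gives an explicit answer.

\begin{restatable}{thm}{Cycles}\label{Cycles}
For every proper vertex-minor-closed class $\GG$ and every $t\in\NN$, every graph in $\GG$ with sufficiently large treewidth contains vertex-disjoint induced cycles $C_1,\dots,C_t$ with the following property. Whenever $i<j$, each vertex of $C_i$ has between two and four neighbours in $C_j$, and each vertex of $C_j$ has at most four neighbours in $C_i$.
\end{restatable}

These cycles form a $K_t$-minor, so they certify large treewidth. Three comparisons with earlier work put the theorems in context.

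First, the Grid Theorem for Vertex-Minors of Geelen, Kwon, McCarty and Wollan~\cite{GKMW} says that graphs of large rank-width contain any given circle graph as a vertex-minor. Theorem~\ref{Main} finds a circle graph by deleting vertices alone. Their theorem also shows that ours is best possible: a vertex-minor-closed class of unbounded rank-width contains all circle graphs, so it has all of their obstructions.

Second, Campbell et al.~\cite{Campbell} proved that in a proper vertex-minor-closed class, large treewidth forces a large complete minor. To our knowledge this was the strongest structural conclusion previously known for all such classes. Theorem~\ref{Cycles} specifies the branch sets of the minor and how each of their vertices attaches to the other branch sets. Our bounds come from Ramsey-type arguments, and are much larger than theirs.

Third, the situation for arbitrary graphs is very different. Alecu, Bonnet, Bureo Villafana and Trotignon~\cite{ABBT} showed that for every proper hereditary class $\mathcal H$, there are graphs of arbitrarily large treewidth whose induced subgraphs in $\mathcal H$ have bounded treewidth. By Theorem~\ref{Main}, once any vertex-minor is excluded, a single class $\mathcal H$ always captures large treewidth.

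\subsection{Theme \#2: General Graphs}

An \defn{$(r,N)$-gauntlet} in a graph $G$ consists of a stable set $S$ of $r$ vertices, an induced subgraph $F$ of $G-S$, and sets $A,B\subseteq V(F)$ such that:
\begin{itemize}
\item $F$ contains $N$ disjoint $(A,B)$-paths, and
\item \emph{every} $(A,B)$-path in $F$ contains a neighbour of every vertex in $S$.
\end{itemize}
The second condition survives any rerouting of the paths inside $F$, which is what makes gauntlets useful.

\begin{restatable}{thm}{Gauntlet}\label{Gauntlet}
For every $t\in\NN$, every graph with sufficiently large treewidth contains a $(t,t)$-gauntlet, or contains $K_t$, a subdivision of the $(t\times t)$-wall, or the line graph of such a subdivision as an induced subgraph.
\end{restatable}

It follows that large treewidth always has an induced witness that is path-like.

\begin{restatable}{cor}{PathLike}\label{PathLike}
For every $t\in\NN$, every graph with sufficiently large treewidth has an induced subgraph with treewidth at least $t$ and pathwidth $O(t)$.
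\end{restatable}

To prove Theorem~\ref{Main}, we take a gauntlet and delete vertices until it is minimal with respect to a cut-rank version of connectivity. Each remaining vertex then acts as a transvection on a fixed symplectic space, and products of these transvections give vertex-minors. If a vertex-minor is excluded, then the resulting group is small. A theorem of McLaughlin~\cite{McLaughlin} then produces a symmetric group, whose transpositions give a chord diagram.

This argument has several precedents. We use Bouchet's isotropic systems and the relationship between circle graphs and 4-regular graphs~\cite{Bouchet88,Bouchet94}. Nested cuts obtained from minimality appear in~\cite{GKMW}. Reading a linkage as a sequence of operations is standard in measurement-based quantum computation~\cite{DK}. In that literature, circle graphs have been related to free fermions~\cite{Harrison}, and transvection groups are used to distinguish free-fermionic dynamics from universal dynamics~\cite{GHZ}.

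Section~\ref{Tools} develops the algebraic tools. Gauntlets are found in Section~\ref{General}, and the two parts are combined in Section~\ref{VM}.

\section{Preliminaries}\label{Prelim}

\subsection{Graph Basics}

Graphs are finite and simple unless stated otherwise. For treewidth, pathwidth, walls and other standard notions, see~\cite{Diestel}. We write $[P]$ for $1$ if the statement $P$ is true, and for $0$ otherwise.

An \defn{$(A,B)$-path} is a path from a vertex in $A$ to a vertex in $B$, possibly of length $0$. Two subgraphs or vertex sets are \defn{anticomplete} if they are disjoint and no edge joins them. A graph is \defn{$d$-degenerate} if each non-empty subgraph has a vertex of degree at most $d$. A \defn{circle graph} is an intersection graph of chords of a circle. Equivalently, there is a cyclic word containing each vertex twice, in which two vertices alternate exactly when they are adjacent. A graph class is \defn{proper} if it omits some graph.

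\subsection{Induced Minors}

An \defn{induced minor} of $G$ is obtained by deleting vertices and contracting edges. It is well known that each planar graph is an induced minor of every subdivision of a sufficiently large wall, and of the line graph of every such subdivision. Conversely, a graph with a sufficiently large wall as an induced minor contains a subdivision of the $(t\times t)$-wall, or the line graph of one, as an induced subgraph~\cite[Lemma~3.6]{AAKST}.

An \defn{$\ell$-constellation} is a graph $C$ with a stable set $S$ of size $\ell$ such that $C-S$ has $\ell$ components, each of which is a path containing a neighbour of every vertex in $S$.

\begin{thm}[\cite{CHS}]\label{CHS}
For all $\ell,r\in\NN$ there exists $s\in\NN$ such that every graph with $K_{s,s}$ as an induced minor has the $(r\times r)$-wall as an induced minor or an $\ell$-constellation as an induced subgraph.
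\end{thm}

Say a graph is \defn{$s$-tame} if it has no $K_s$-subgraph, and has neither $K_{s,s}$ nor the $(s\times s)$-wall as an induced minor. Such a graph contains no large usual suspect as an induced subgraph, and by Ramsey's Theorem it has no large complete bipartite subgraph. So the next two statements are special cases of the cited results.

\begin{thm}[\cite{KO}]\label{KO}
For every $s\in\NN$ there exists $d\in\NN$ such that every $s$-tame graph is $d$-degenerate.
\end{thm}

\begin{thm}[{\cite[Section~6]{AACHS}}]\label{Block}
For all $s,k\in\NN$, every $s$-tame graph with sufficiently large treewidth contains a \defn{strong $k$-block}. That is, it contains a set $U$ of $k$ vertices and $k$ distinct paths between each two vertices of $U$, such that the interiors of all these paths are pairwise disjoint and avoid $U$.
\end{thm}

We also need the induced version of Menger's Theorem for bounded degree.

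\begin{thm}[\cite{GKL,HNST}]\label{IndMenger}
For all $\Delta,\lambda\in\NN$ there exists $N\in\NN$ such that every graph with maximum degree at most $\Delta$ and with $N$ disjoint $(A,B)$-paths has $\lambda$ pairwise anticomplete $(A,B)$-paths.
\end{thm}

\subsection{Vertex-Minors and Cut-Rank}

The graph $G*v$ is obtained from $G$ by \defn{locally complementing} at $v$, that is, by complementing the subgraph induced by $N(v)$. A \defn{vertex-minor} of $G$ is obtained by local complementations and vertex deletions.

\begin{thm}[\cite{Campbell}]\label{NoWall}
Every proper vertex-minor-closed class excludes some planar graph, and hence some wall, as an induced minor.
\end{thm}

Let $\GG_n$ be the set of graphs in a class $\GG$ with vertex set $\{1,\dots,n\}$.

\begin{lem}\label{Speed}
If $\GG$ is a proper vertex-minor-closed class, then $|\GG_n|\leq 2^{o(n^2)}$.
\end{lem}

\begin{proof}
This bound holds for every hereditary class that omits a bipartite graph, a split graph, and the complement of a bipartite graph~\cite{Alekseev,BT}. Let $H\notin\GG$. The $1$-subdivision of $H$ is bipartite and contains $H$ as a vertex-minor. Add a vertex adjacent to exactly one side of the bipartition, and locally complement at it. This gives a split graph. Doing the same for the other side gives the complement of a bipartite graph. Local complementation is reversible, so all three graphs contain $H$ as a vertex-minor.
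\end{proof}

For $x\in\FF^{V(G)}$, define $\hat x\in\FF^{V(G)}$ by $\hat x_v=\sum_{u\in N(v)}x_u$. Let
\[
L(G)=\bigl\{\,((x_v,\hat x_v))_{v\in V(G)} : x\in\FF^{V(G)}\bigr\}.
\]
This is a subspace of $(\FF^2)^{V(G)}$ of dimension $|V(G)|$. Two subspaces of $(\FF^2)^V$ are \defn{equivalent} if one is obtained from the other by applying, at each $v\in V$, one of the six invertible linear maps of $\FF^2$. The next lemma is due to Bouchet~\cite{Bouchet88}. We include the short proof.

\begin{lem}\label{Isotropic}
Let $L$ be equivalent to $L(G)$, let $v\in V(G)$, and let $f$ be a non-zero linear functional on $\FF^2$. Take the vectors of $L$ whose $v$-entry lies in $\ker f$, and delete their $v$-entries. The resulting space is equivalent to $L(G')$ for a vertex-minor $G'$ of $G$ with vertex set $V(G)\setminus\{v\}$.
\end{lem}

\begin{proof}
We may assume $L=L(G)$. Let $M$ be the adjacency matrix of $G$, and let $a$ be its column at a vertex $u$. Then $G*u$ has adjacency matrix $M'=M+aa^T+\operatorname{diag}(a)$, and $M'(x+\hat x_u\mathbf 1_u)=\hat x+\operatorname{diag}(a)x$. So $L(G*u)$ is obtained from $L(G)$ by applying $(p,q)\mapsto(p+q,q)$ at $u$, and $(p,q)\mapsto(p,p+q)$ at each neighbour of $u$.

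If $f(p,q)=p$, then the resulting space is $L(G-v)$. If $f(p,q)=p+q$, then passing to $G*v$ gives the first case. If $f(p,q)=q$ and $v$ has a neighbour $u$, then passing to $G*u$ gives the second case. If $v$ is isolated, then the resulting space is again $L(G-v)$.
\end{proof}

For disjoint $X,Y\subseteq V(G)$, let $\rho(X,Y)$ be the rank over $\FF$ of the $X\times Y$ submatrix of the adjacency matrix. Let $\rho(X)=\rho(X,V(G)\setminus X)$. We use the standard inequality (see~\cite{OS})
\begin{equation}\label{Submod}
\rho(X,Y)+\rho(X',Y')\geq\rho(X\cap X',Y\cup Y')+\rho(X\cup X',Y\cap Y').
\end{equation}
For disjoint $A,B\subseteq V(G)$, let $\kappa_G(A,B)=\min\{\rho(X): A\subseteq X\subseteq V(G)\setminus B\}$. A \defn{cover} of $(X,Y)$ is a set of vertices that meets every edge between $X$ and $Y$.

\begin{lem}\label{Cover}
If $G$ is $d$-degenerate and $X,Y\subseteq V(G)$ are disjoint, then $(X,Y)$ has a cover of size at most $(4d+1)\rho(X,Y)$.
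\end{lem}

\begin{proof}
Take a maximum matching between $X$ and $Y$, with $\mu$ edges. Its vertices span at most $2d\mu$ edges. By Tur\'an's Theorem, it contains an induced matching with at least $\mu/(4d+1)$ edges. This gives an identity submatrix, so $\mu\leq(4d+1)\rho(X,Y)$. Now apply K\H{o}nig's Theorem.
\end{proof}

\subsection{Transvections}

A \defn{symplectic space} is a finite vector space $W$ over $\FF$ with a non-degenerate alternating bilinear form $\ip{\cdot}{\cdot}$. We give $\FF^2$ the form $\ip{(p,q)}{(p',q')}=pq'+qp'$. For $z\in W$, define
\[
T_z(x)=x+\ip{x}{z}z.
\]
This map preserves the form, and is a \defn{transvection} if $z\neq0$. If $\ip{z}{z'}=0$, then $T_z$ and $T_{z'}$ commute. Otherwise they do not commute, and their product has order $3$. We regard a set $Z\subseteq W$ as a graph, where $z$ and $z'$ are adjacent if $\ip{z}{z'}=1$.

\begin{thm}[McLaughlin~\cite{McLaughlin}]\label{McL}
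An irreducible subgroup of $\mathrm{SL}_{2n}(\FF)$ generated by transvections is $\mathrm{SL}_{2n}(\FF)$, $\mathrm{Sp}_{2n}(\FF)$, $\mathrm O^{+}_{2n}(\FF)$, $\mathrm O^{-}_{2n}(\FF)$, or a symmetric group of degree $2n+1$ or $2n+2$.
\end{thm}

The first four groups have order at least $2^{n^2}$. We use the theorem in the following form.

\begin{lem}\label{Pairs}
Let $Z$ be a connected set of vectors in a symplectic space, such that the restriction of the form to the span of $Z$ has rank $2n\geq6$. If $(T_z:z\in Z)$ generates a group of order less than $2^{n^2}$, then there are $2$-element sets $(e_z:z\in Z)$ such that $\ip{z}{z'}\equiv|e_z\cap e_{z'}|\pmod 2$ for all $z,z'\in Z$.
\end{lem}

\begin{proof}
Let $\overline W$ be the span of $Z$ modulo its radical, so $\dim\overline W=2n$. Since $Z$ is connected, each $z\in Z$ has a non-zero image $\bar z\in\overline W$. Let $\Gamma$ be the group generated by the transvections $T_{\bar z}$ of $\overline W$. It is a quotient of the given group.

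A non-zero $\Gamma$-invariant subspace contains a vector $x$ with $\ip{x}{\bar z}=1$ for some $z\in Z$. So it contains $\bar z=x+T_{\bar z}(x)$, and by connectivity it contains the image of all of $Z$. Thus $\Gamma$ is irreducible. By Theorem~\ref{McL}, $\Gamma$ is a symmetric group of degree at least $7$.

All conjugates of $T_{\bar z}$ in $\Gamma$ are transvections of $\overline W$, so the product of any two has order at most $3$. Transpositions are the only involutions in $\Gamma$ with this property. Indeed, consider an involution with at least two $2$-cycles. If it has a fixed point, then it has two conjugates with product $(12)(34)\cdot(23)(45)$, which has order $5$. Otherwise it has two conjugates with product $(12)(34)(56)(78)\cdot(23)(45)(67)(81)$, which has order $4$.

So $T_{\bar z}$ is a transposition. Let $e_z$ be its support. Two transpositions fail to commute exactly when their supports share one element, and the result follows.
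\end{proof}

\section{Tools}\label{Tools}

Let $A$ and $B$ be disjoint sets of $k$ vertices in a graph $G$, and let $v_1,\dots,v_n$ be an ordering of the other vertices. For $0\leq i\leq n$, let
\[
X_i=A\cup\{v_1,\dots,v_i\}\quad\text{and}\quad Y_i=V(G)\setminus X_i.
\]
We call $(A,v_1,\dots,v_n,B)$ a \defn{$k$-tight ordering} of $G$ if
\[
\rho(X_i,Y_i)=k\quad(0\leq i\leq n)\qquad\text{and}\qquad\rho(X_{i-1},Y_i)=k-1\quad(1\leq i\leq n).
\]
A \defn{piece} is a set $K\subseteq\{v_1,\dots,v_n\}$ such that $G[K]$ is connected. Its \defn{width} is the maximum of $\rho(K\cap X_i,K\cap Y_i)$ over all $i$. The goal of this section is the following theorem.

\begin{thm}\label{Engine}
Let $\GG$ be a proper vertex-minor-closed class, let $d\in\NN$, and let $\varepsilon>0$. For every sufficiently large $k$ there exists $m\in\NN$ with the following property. If a $d$-degenerate graph $G\in\GG$ has a $k$-tight ordering, then among any $m$ disjoint pieces of width at least $\varepsilon k$, at least one induces a circle graph.
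\end{thm}

\subsection{Tight Orderings}

We first show that tight orderings can be found by deleting vertices.

\begin{lem}\label{Tight}
If $\kappa_F(A_0,B_0)\geq k$, then some induced subgraph $G$ of $F$ has a $k$-tight ordering $(A,v_1,\dots,v_n,B)$ with $A\subseteq A_0$ and $B\subseteq B_0$, and contains $k$ disjoint $(A,B)$-paths.
\end{lem}

\begin{proof}
The function $X\mapsto\kappa_F(X,B_0)$ on subsets of $A_0$ is monotone, is at most $|X|$, and is submodular by \eqref{Submod}. So it is the rank function of a matroid, and there is a $k$-element set $A\subseteq A_0$ with $\kappa_F(A,B_0)=k$. Likewise, there is a $k$-element set $B\subseteq B_0$ with $\kappa_F(A,B)=k$. Let $G$ be a minimal induced subgraph of $F$ containing $A\cup B$ with $\kappa_G(A,B)=k$. Let $V=V(G)$. From now on, ranks are taken in $G$.

Call $X$ \defn{tight} if $A\subseteq X\subseteq V\setminus B$ and $\rho(X)=k$. Both $A$ and $V\setminus B$ are tight. Take a maximal chain of tight sets. Let $T\subsetneq T'$ be consecutive members, and let $v\in T'\setminus T$. It suffices to show that $T'=T\cup\{v\}$ and $\rho(T,V\setminus T')=k-1$.

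Call $X$ \defn{deficient} if $A\subseteq X\subseteq V\setminus(B\cup\{v\})$ and $\rho(X,V\setminus(X\cup\{v\}))\leq k-1$. In this case equality holds, and both $X$ and $X\cup\{v\}$ are tight. By the minimality of $G$, there is a deficient set $X$. Since $v\notin T$, inequality \eqref{Submod} gives
\[
\rho\bigl(X\cup T,\,V\setminus(X\cup T\cup\{v\})\bigr)\leq(k-1)+k-\rho(X\cap T)\leq k-1.
\]
So $X\cup T$ is deficient. Let $X^*=(X\cup T)\cap T'$. Since $v\in T'$, the same inequality gives
\[
\rho\bigl(X^*,\,V\setminus(X^*\cup\{v\})\bigr)\leq(k-1)+k-\rho(X\cup T')\leq k-1.
\]
So $X^*$ is deficient. Now $T\subseteq X^*\subsetneq X^*\cup\{v\}\subseteq T'$ are all tight. By maximality of the chain, $T=X^*$ and $T'=X^*\cup\{v\}$, as required.

Finally, suppose that a set $C$ meets every $(A,B)$-path in $G$. Let $X$ consist of $A$ and the components of $G-C$ that meet $A$. Then $X\cap B=\varnothing$ and $C$ is a cover of $(X,V\setminus X)$. So $|C|\geq\rho(X)\geq k$, and Menger's Theorem gives the paths.
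\end{proof}

The next lemma describes all the cuts of a tight ordering in one symplectic space.

\begin{lem}\label{States}
Let $(A,v_1,\dots,v_n,B)$ be a $k$-tight ordering of $G$. There is a symplectic space $W$ of dimension $2k$, vectors $z_{v_1},\dots,z_{v_n}\in W$, and linear maps $\phi_0,\dots,\phi_n\colon\FF^{V(G)}\to W$ such that for all $x$ and all $1\leq i\leq n$,
\begin{equation}\label{Step}
\phi_i(x)=\phi_{i-1}(x)+\hat x_{v_i}z_{v_i}\qquad\text{and}\qquad\ip{\phi_{i-1}(x)}{z_{v_i}}=x_{v_i}.
\end{equation}
Moreover, writing $\pi_X(x)=((x_u,\hat x_u))_{u\in X}$, there are linear bijections $\alpha\colon(\FF^2)^A\to W$ and $\beta\colon(\FF^2)^B\to W$ with $\phi_0=\alpha\pi_A$ and $\phi_n=\beta\pi_B$.
\end{lem}

\begin{proof}
Let $\omega$ be an alternating form of rank $2j$ on $\FF^{V(G)}$. Say a linear map $\phi$ into a symplectic space of dimension $2j$ \defn{represents} $\omega$ if $\omega(x,x')=\ip{\phi(x)}{\phi(x')}$ for all $x,x'$. Such a map exists: take the quotient by the radical of $\omega$. Every such map is surjective and has the radical as its kernel. So any two representations differ by an isometry.

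For disjoint $X,Y\subseteq V(G)$, define
\[
\omega_{X,Y}(x,x')=\sum_{u\in X,\ w\in Y,\ uw\in E(G)}(x_ux'_w+x_wx'_u).
\]
This is an alternating form of rank $2\rho(X,Y)$. Let $\omega_i=\omega_{X_i,Y_i}$. We construct $\phi_i$ to represent $\omega_i$, starting with any representation $\phi_0$ of $\omega_0$.

Suppose $\phi_{i-1}$ is given, and let $v=v_i$. The form $\omega_{X_{i-1},Y_i}$ has rank $2k-2$. Let $\psi$ represent it in a space $W'$. Let $y^-(x)$ and $y^+(x)$ be the sums of $x_u$ over the neighbours $u$ of $v$ in $X_{i-1}$ and in $Y_i$, respectively. Then the maps
\[
x\mapsto(\psi(x),x_v,y^-(x))\qquad\text{and}\qquad x\mapsto(\psi(x),x_v,y^+(x))
\]
into $W'\oplus\FF^2$ represent $\omega_{i-1}$ and $\omega_i$, respectively. Let $\theta\colon W'\oplus\FF^2\to W$ be the isometry whose composition with the first map is $\phi_{i-1}$. Let $\phi_i$ be its composition with the second map, and let $z_v=\theta(0,0,1)$. Since $y^-(x)+y^+(x)=\hat x_v$, equation \eqref{Step} holds.

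Finally, $\omega_i(x,x')=\sum_{u\in X_i}(x_u\hat x'_u+\hat x_ux'_u)$, because the terms from edges inside $X_i$ cancel. The same holds with $Y_i$ in place of $X_i$. So $\pi_A$ represents $\omega_0$ and $\pi_B$ represents $\omega_n$, which gives $\alpha$ and $\beta$.
\end{proof}

\subsection{From Transvections to Vertex-Minors}

In the setting of Lemma~\ref{States}, for $\gamma\in\{0,1\}^n$ let
\[
g_\gamma=T_{z_{v_n}}^{\gamma_n}\cdots T_{z_{v_1}}^{\gamma_1}.
\]

\begin{lem}\label{Count}
If $G$ belongs to a vertex-minor-closed class $\GG$, then there are at most $6^{2k}|\GG_{2k}|$ distinct maps $g_\gamma$.
\end{lem}

\begin{proof}
Let $U_\gamma$ be the set of vectors $x$ with $\hat x_{v_i}=\gamma_ix_{v_i}$ for all $i$. Let $L_\gamma=\{(\pi_A(x),\pi_B(x)):x\in U_\gamma\}$. Applying Lemma~\ref{Isotropic} to each $v_i$ shows that $L_\gamma$ is equivalent to $L(G')$ for some $G'\in\GG$ with vertex set $A\cup B$. Hence $\dim L_\gamma=2k$, and there are at most $6^{2k}|\GG_{2k}|$ possibilities for $L_\gamma$.

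If $x\in U_\gamma$, then \eqref{Step} gives $\phi_i(x)=T_{z_{v_i}}^{\gamma_i}(\phi_{i-1}(x))$ for each $i$, and so $\phi_n(x)=g_\gamma(\phi_0(x))$. Thus
\[
L_\gamma\subseteq\{(a,\beta^{-1}g_\gamma\alpha(a)):a\in(\FF^2)^A\}.
\]
Both sides have dimension $2k$, so they are equal. Therefore $L_\gamma$ determines $g_\gamma$.
\end{proof}

\subsection{From Transpositions to Chords}

We add sets by symmetric difference. The following lemma produces the circle graph.

\begin{lem}\label{Chords}
Let $G$ be a graph whose vertex set $J$ is linearly ordered, and let $K\subseteq J$ induce a connected subgraph. Let $\Omega$ be a set of even size, and let $(e_v:v\in J)$ be $2$-element subsets of $\Omega$. Suppose that for every $w\in K$:
\begin{enumerate}
\item[\textup{(i)}] $\sum_{u\in N(w),\,u<v}|e_u\cap e_v|\equiv[v=w]\pmod2$ for every $v\in J$, and
\item[\textup{(ii)}] $\sum_{u\in N(w)}e_u\in\{\varnothing,\Omega\}$.
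\end{enumerate}
Then $G[K]$ is a circle graph.
\end{lem}

\begin{proof}
Define a multigraph $Q$ on $J\cup\{-\infty,+\infty\}$ as follows. For each $a\in\Omega$, add a path, called the \defn{strand} of $a$, that starts at $-\infty$, visits the vertices $v$ with $a\in e_v$ in increasing order, and ends at $+\infty$. Distinct strands are edge-disjoint. Each $v\in J$ has two \defn{left edges} to earlier vertices and two \defn{right edges} to later vertices. The vertices $\pm\infty$ have even degree $|\Omega|$.

Let $C\subseteq E(Q)$ have even degree at every vertex. For $v\in J$, let $\sigma_v^-$ be the set of $a\in\Omega$ whose strand has an edge $pq\in C$ with $p<v\leq q$. Define $\sigma_v^+$ in the same way with $p\leq v<q$. These sets agree outside $e_v$. Since $C$ has even degree at $v$,
\[
\sigma_v^+=\sigma_v^-+y_v(C)\,e_v\quad\text{for some }y_v(C)\in\FF.
\]
Let $x_v(C)\in\FF$ be the parity of $|\sigma_v^-\cap e_v|$, which is the number of left edges of $v$ in $C$. We claim that
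\begin{equation}\label{Even}
y_w(C)=\sum_{v\in N_G(w)}x_v(C)\qquad\text{for every }w\in K.
\end{equation}
To see this, let $\tau_v^-$ be the sum of $e_u$ over all $u\in N_G(w)$ with $u<v$, and let $\tau_v^+=\tau_v^-+[vw\in E(G)]\,e_v$. By (i), and since $|e_v|=2$,
\[
|\sigma_v^+\cap\tau_v^+|-|\sigma_v^-\cap\tau_v^-|\equiv[v=w]\,y_v(C)+[vw\in E(G)]\,x_v(C)\pmod2.
\]
Sum this over $v\in J$. The left side telescopes. At the first vertex, $\tau_v^-=\varnothing$. At the last vertex, $\tau_v^+\in\{\varnothing,\Omega\}$ by (ii), and $|\sigma_v^+|$ is the degree of $+\infty$ in $C$, which is even. So the sum is even, which proves \eqref{Even}.

At each $v\in J$, pair the two left edges and pair the two right edges. Pair the edges at $-\infty$ and at $+\infty$ arbitrarily. Following these pairings partitions $E(Q)$ into closed trails, which together visit each $v\in J$ twice. If $C$ is one of these trails, then $x_v(C)=0$ for all $v$, and $y_v(C)=1$ exactly when $C$ visits $v$ once. By \eqref{Even}, both visits to a vertex $w\in K$ belong to the same trail.

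Let $C_w$ be a segment of that trail from one visit to $w$ to the other. Then $C_w$ has even degree everywhere, and contains one left edge and one right edge of $w$. So $x_v(C_w)=[v=w]$ for all $v\in J$. By \eqref{Even}, a vertex $w'\in K\setminus\{w\}$ is adjacent to $w$ in $G$ if and only if $y_{w'}(C_w)=1$; that is, if and only if $C_w$ visits $w'$ exactly once.

In particular, adjacent vertices of $K$ lie on the same trail. Since $G[K]$ is connected, one trail contains all of $K$. Its visits to $K$ form a cyclic word in which two vertices alternate exactly when they are adjacent.
\end{proof}

We now combine these lemmas.

\begin{proof}[Proof of Theorem~\ref{Engine}]
Let $c=4d+1$. By Lemma~\ref{Speed}, we may assume that $k$ is large enough that
\begin{equation}\label{Largek}
\varepsilon k\geq6\qquad\text{and}\qquad6^{2k}|\GG_{2k}|<2^{\varepsilon^2k^2/4}.
\end{equation}
Let $q=2^{4k^2}+2ck$, and let $m$ be sufficiently large in terms of $c$ and $k$. Consider $m$ disjoint pieces of width at least $\varepsilon k$. Apply Lemma~\ref{States}.

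\medskip\noindent\emph{Step 1: Finding intervals with the same vectors.}
By Lemma~\ref{Cover}, each $(X_i,Y_i)$ has a cover of size at most $ck$. Each piece spans an interval of $v_1,\dots,v_n$. If that interval contains $v_i$, then the piece contains $v_i$ or meets the cover of $(X_i,Y_i)$. So each vertex lies in at most $ck+1$ of the intervals. Hence at least $m/(ck+1)$ of the intervals are pairwise disjoint.

Let $a_1<a_2<\cdots$ be the indices of their first vertices. Colour each pair $i<j$ by the set $\{z_{v_h}:a_i\leq h<a_j\}\subseteq W$. By Ramsey's Theorem, there are consecutive intervals $I_1,\dots,I_{3q}$ and a set $Z\subseteq W$ such that each $I_j$ contains one of the given pieces and satisfies $\{z_v:v\in I_j\}=Z$.

Let $\Gamma$ be the group generated by $(T_z:z\in Z)$. Every element of $\Gamma$ is a product of fewer than $|\Gamma|\leq2^{4k^2}$ generators. Taking successive factors from successive intervals shows that it equals some $g_\gamma$. By Lemma~\ref{Count} and \eqref{Largek},
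\begin{equation}\label{SmallGroup}
|\Gamma|<2^{\varepsilon^2k^2/4}.
\end{equation}

\medskip\noindent\emph{Step 2: Isolating a piece.}
The cuts just after $I_q$ and just after $I_{2q}$ have covers of total size at most $2ck<q$. Choose intervals $I^-$, $I$ and $I^+$ that avoid these covers from among the first $q$, middle $q$ and last $q$ intervals, respectively. Let $K\subseteq I$ be one of the given pieces. Then $K$ is anticomplete to $I^-\cup I^+$.

Let $Z'$ be a component of the graph $Z$ that contains $z_w$ for some $w\in K$. Let $J$ be the set of vertices $v$ that lie strictly between $I^-$ and $I^+$ and have $z_v\in Z'$. For $w\in K$ and $0\leq i\leq n$, let
\[
\tau_i(w)=\sum_{u\in N(w)\cap J\cap X_i}z_u.
\]
We claim that for every $w\in K$,
\begin{align}
\ip{\tau_{i-1}(w)}{z_{v_i}}&=[v_i=w]&&\text{for all }v_i\in J,\label{LocalOne}\\
\ip{\tau_n(w)}{z}&=0&&\text{for all }z\in Z'.\label{LocalTwo}
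\end{align}
Let $x$ be the indicator vector of $w$, so $\hat x$ is the indicator vector of $N(w)$. Both vanish on $I^-$. By \eqref{Step}, $\phi_i(x)$ is constant across $I^-$, and is orthogonal there to $z_v$ for every $v\in I^-$. So it is orthogonal there to all of $Z$. The same holds across $I^+$. Between these intervals, $\phi_i(x)$ changes by $z_u$ at each neighbour $u$ of $w$, and $z_u$ is orthogonal to $Z'$ unless $u\in J$. Hence $\phi_i(x)+\tau_i(w)$ is orthogonal to $Z'$ from the end of $I^-$ to the start of $I^+$. Now \eqref{LocalOne} follows from \eqref{Step}, and \eqref{LocalTwo} follows by considering the start of $I^+$.

\medskip\noindent\emph{Step 3: Finding the symmetric group.}
Let $w,w'\in K$ be distinct. By \eqref{LocalOne}, the value of $\ip{\tau_i(w)}{\tau_i(w')}$ changes at step $i$ exactly when $v_i\in J\cap\{w,w'\}$ and $ww'\in E(G)$. Thus
\begin{equation}\label{Gram}
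\ip{\tau_i(w)}{\tau_i(w')}\equiv[ww'\in E(G)]\cdot|\{w,w'\}\cap J\cap X_i|\pmod2.
\end{equation}
For $i=n$, the left side is $0$ by \eqref{LocalTwo}. So no edge of $G[K]$ has exactly one end in $J$. Since $G[K]$ is connected and meets $J$, we have $K\subseteq J$.

Now \eqref{Gram} gives $[ww'\in E(G)]=\ip{\tau_i(w)}{\tau_i(w')}$ for all $w\in K\cap X_i$ and $w'\in K\cap Y_i$. Since $K$ has width at least $\varepsilon k$, the form has rank at least $\varepsilon k$ on the span of $Z'$. By \eqref{Largek}, \eqref{SmallGroup} and Lemma~\ref{Pairs}, there are $2$-element sets $(e_z:z\in Z')$ with $\ip{z}{z'}\equiv|e_z\cap e_{z'}|\pmod2$. Let $\Omega$ be their union. For $v\in J$, let $e_v=e_{z_v}$.

\medskip\noindent\emph{Step 4: Finding the chords.}
We apply Lemma~\ref{Chords} to $G[J]$. Condition (i) is \eqref{LocalOne}. For $w\in K$, let $R_w=\sum_{u\in N(w)\cap J}e_u$. By \eqref{LocalTwo}, $R_w$ contains both or neither element of each $e_z$. Since $Z'$ is connected, the pairs $e_z$ form a connected graph on $\Omega$. So $R_w\in\{\varnothing,\Omega\}$, which is (ii).

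If $|\Omega|$ is odd, then every $R_w$ is empty, because $|R_w|$ is even. In that case, add one new element to $\Omega$. Lemma~\ref{Chords} now shows that $G[K]$ is a circle graph.
\end{proof}

\section{Structural Properties of General Graphs}\label{General}

This section proves Theorem~\ref{Gauntlet}. We first find an induced subgraph in which the induced version of Menger's Theorem fails, and then show that this failure is caused by neighbourhoods that separate.

\begin{lem}\label{Blocked}
For every $s\in\NN$ there exists $\lambda\in\NN$ with the following property. For every $N\in\NN$, every $s$-tame graph $G$ with sufficiently large treewidth has an induced subgraph $F$ and sets $A,B\subseteq V(F)$ such that $F$ has $N$ disjoint $(A,B)$-paths, but does not have $\lambda$ pairwise anticomplete $(A,B)$-paths.
\end{lem}

\begin{proof}
Let $p\geq3$ be at least the number of vertices in the $(s\times s)$-wall. Let $q=sp^3+2$ and $\lambda=2^q\ell$, where $\ell\geq s$ is sufficiently large in terms of $s$.

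By Theorem~\ref{Block} and Ramsey's Theorem, $G$ has a stable set $U$ of size $q$ and $N$ paths between each two vertices of $U$, whose interiors are all disjoint and avoid $U$. For distinct $x,y\in U$, let $F_{xy}$ be the subgraph induced by the interiors of the paths between $x$ and $y$. It has $N$ disjoint $(N(x),N(y))$-paths. Suppose for a contradiction that every $F_{xy}$ has $\lambda$ pairwise anticomplete such paths. We may assume that each is the interior of an induced path from $x$ to $y$.

Choose a set $\mathcal P_{xy}$ of $\ell$ of these paths that all have the same set $U_{xy}$ of neighbours in $U$. Since $K_{s,s}$ is not an induced minor, $|U_{xy}|<s$. Choose a $p$-element subset $U'\subseteq U$ uniformly at random. The expected number of choices of $\{x,y\}\subseteq U'$ and $u\in(U'\cap U_{xy})\setminus\{x,y\}$ is at most $\binom p2s(p-2)/(q-2)<1$. So we may fix $U'$ with $U'\cap U_{xy}=\{x,y\}$ for all distinct $x,y\in U'$.

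For two distinct pairs in $U'$, consider the bipartite graph that records which paths in $\mathcal P_{xy}$ are adjacent to which paths in $\mathcal P_{x'y'}$. It has no $K_{s,s}$-subgraph, since this would give a $K_{s,s}$ induced minor in $G$. By the K\H{o}v\'ari--S\'os--Tur\'an Theorem, it has $o(\ell^2)$ edges.

Choose one path from each $\mathcal P_{xy}$ with $x,y\in U'$, independently and uniformly at random. For large $\ell$, the chosen paths are pairwise anticomplete with positive probability. Together with $U'$, they then induce a subdivision of $K_p$ in which every edge is subdivided. This graph contains every $p$-vertex graph as an induced minor, which contradicts $s$-tameness.
\end{proof}

The next proof adapts the contraction method of~\cite{GKL,HNST}. Contracting star forests for a similar purpose appears in~\cite{BHKM}.

\begin{lem}\label{Hub}
For all $d,\lambda,N\in\NN$ there exists $N'\in\NN$ with the following property. Let $F$ be a $d$-degenerate graph that has $N'$ disjoint $(A,B)$-paths, but not $\lambda$ pairwise anticomplete ones. Then there is a vertex $h$ and an induced subgraph $F'$ of $F-h$ such that $F'$ has $N$ disjoint $(A,B)$-paths, and every $(A,B)$-path in $F'$ contains a neighbour of $h$.
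\end{lem}

\begin{proof}
Suppose not. For an induced subgraph $F'$ of $F$, let $\mu(F')$ be the maximum number of disjoint $(A,B)$-paths in $F'$. We claim that for every $h\in V(F)$,
\begin{equation}\label{Drop}
\mu(F'-N_F[h])\geq\mu(F')-N.
\end{equation}
Indeed, by Menger's Theorem, some set $C$ of $\mu(F'-N_F[h])$ vertices meets every $(A,B)$-path in $F'-N_F[h]$. So every $(A,B)$-path in $F'-C-h$ contains a neighbour of $h$. By assumption, $\mu(F'-C-h)\leq N-1$, and hence $\mu(F')\leq|C|+N$.

The edges of $F$ can be partitioned into $d$ forests, and so into $2d$ star forests $E_1,\dots,E_{2d}$. Let $F_0=F$. Given $F_{i-1}$, contract each component of the star forest formed by its edges in $E_i$. Each resulting vertex corresponds to a subset of a closed neighbourhood in $F$. By \eqref{Drop}, at least $\mu(F_{i-1})/N$ of these vertices are needed to separate the image of $A$ from the image of $B$. So the contracted graph has at least that many disjoint paths between the images.

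Lift them to $(A,B)$-paths of $F_{i-1}$ that together use at most three vertices from each star. Let $F_i$ be the subgraph induced by these paths. Then $\mu(F_i)\geq\mu(F_{i-1})/N$, and in $F_i$ each vertex is incident with at most two edges of $E_i$.

Thus $F_{2d}$ has maximum degree at most $4d$, and $\mu(F_{2d})\geq N'/N^{2d}$. For large $N'$, this contradicts Theorem~\ref{IndMenger}.
\end{proof}

\begin{prop}\label{TameGauntlet}
For all $s,r,N\in\NN$, every $s$-tame graph with sufficiently large treewidth contains an $(r,N)$-gauntlet.
\end{prop}

\begin{proof}
Let $d$ be given by Theorem~\ref{KO}. Start with the subgraph given by Lemma~\ref{Blocked}, with sufficiently many disjoint paths. Apply Lemma~\ref{Hub} a total of $(d+1)r$ times, each time to the output of the previous application. We obtain $(d+1)r$ distinct vertices and an induced subgraph $F$ avoiding them, such that $F$ has $N$ disjoint $(A,B)$-paths and every $(A,B)$-path in $F$ contains a neighbour of each of these vertices. By degeneracy, $r$ of them form a stable set.
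\end{proof}

\Gauntlet*

\begin{proof}
Suppose that $G$ contains none of the last three graphs as an induced subgraph. Then $G$ excludes some wall, of size depending only on $t$, as an induced minor. A $t$-constellation is a $(t,t)$-gauntlet, where $A$ and $B$ consist of the first and last vertices of its paths. So by Theorem~\ref{CHS}, we may assume that $G$ is $s$-tame for some $s$ depending only on $t$. Now apply Proposition~\ref{TameGauntlet}.
\end{proof}

\PathLike*

\begin{proof}
Subdivisions of the $(t\times t)$-wall and their line graphs have treewidth and pathwidth $\Theta(t)$, as does $K_t$. So by Theorem~\ref{Gauntlet}, it suffices to consider a $(t,t)$-gauntlet $(S,F,A,B)$. Choose $F$ minimal. Then $F$ is spanned by $t$ disjoint $(A,B)$-paths, and we may assume that $A$ and $B$ are their sets of first and last vertices. The graph induced by $S\cup V(F)$ has a $K_{t,t}$-minor, so its treewidth is at least $t$.

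We show by induction that any graph $F$ that is minimal with $t$ disjoint $(A,B)$-paths, where $|A|=|B|=t$, has a path-decomposition of width less than $2t$ with $A$ in the first bag and $B$ in the last. If $V(F)=A\cup B$, use one bag. Otherwise let $v\notin A\cup B$. By minimality and Menger's Theorem, $v$ belongs to a set $C$ of $t$ vertices separating $A$ from $B$. Splitting the paths at $C$ gives two smaller induced subgraphs that meet in $C$ and together contain every edge of $F$. They are minimal for $(A,C)$ and for $(C,B)$, respectively. Concatenate their path-decompositions.

Adding $S$ to every bag gives width less than $3t$.
\end{proof}

\section{Structural Properties of Vertex-Minor-Closed Classes}\label{VM}

To apply Proposition~\ref{TameGauntlet}, we must rule out constellations.

\begin{lem}\label{NoConstellation}
For all $h,q\in\NN$ there exists $\ell\in\NN$ such that every $\ell$-constellation with no $K_{q,q}$-subgraph contains every $h$-vertex graph as a vertex-minor.
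\end{lem}

\begin{proof}
Keep only $r=hq$ vertices of the stable set $S$. Fewer than $q2^r$ vertices have at least $q$ neighbours in $S$. Delete the paths that contain them. We identify subsets of $S$ with vectors in $\FF^S$, and add graphs on $S$ by symmetric difference of edge sets. For $a\subseteq S$, let $K(a)$ be the graph on $S$ whose edges are all pairs in $a$.

Consider a remaining path $p_1\dots p_n$, and let $a_i=N(p_i)\cap S$. Given $i\leq j$, delete its vertices outside $p_i\dots p_j$. Then, for $b=i,\dots,j$ in turn, locally complement at $p_b$ and delete $p_b$. When its turn comes, $p_b$ has neighbourhood $a_i+\dots+a_b$ in $S$. So these operations add
\[
\Phi_{ij}=\sum_{b=i}^jK(a_i+\dots+a_b)
\]
to the graph on $S$, and do not affect the other paths. For large $\ell$, there are $r^2$ paths with the same set $\{\Phi_{ij}:i\leq j\}$. Let $\mathcal S$ be the span of this set. Using one path for each summand shows that every graph in $\mathcal S$ is a vertex-minor.

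Fix one of these paths. Taking differences shows that $K(a_i+\dots+a_j)\in\mathcal S$ for all $i\leq j$. Let $u_j=a_1+\dots+a_j$. Then $\mathcal S$ contains $K(u_i)+K(u_j)+K(u_i+u_j)$, whose adjacency matrix is $u_iu_j^T+u_ju_i^T$. By bilinearity, $\mathcal S$ contains the graph with adjacency matrix $xy^T+yx^T$ for all $x$ and $y$ in the span $U$ of $a_1,\dots,a_n$.

A basis of $U$ chosen from the $a_i$ covers $S$ by sets of size less than $q$, so $\dim U\geq h$. Hence $U$ projects onto $\FF^{S'}$ for some $h$-element set $S'\subseteq S$. So every one-edge graph on $S'$, and therefore every graph on $S'$, is an induced subgraph of a member of $\mathcal S$.
\end{proof}

\Main*

\begin{proof}
Let $\GG$ be the class of graphs with no $H$ vertex-minor. Suppose that $G\in\GG$ has very large treewidth, but has no induced circle graph with treewidth at least $t$.

Since $K_{t+1}$ and $K_{t,t}$ are circle graphs with treewidth $t$, Ramsey's Theorem implies that $G$ has no $K_{q,q}$-subgraph, for some $q$ depending on $t$. By Theorem~\ref{NoWall}, Lemma~\ref{NoConstellation} and Theorem~\ref{CHS}, $G$ is $s$-tame for some $s\geq2$ depending only on $H$ and $t$. Let $d$ be given by Theorem~\ref{KO}, and let
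\[
c=4d+1\qquad\text{and}\qquad\varepsilon=\frac1{4cs^3}.
\]
Choose $k\geq\max\{2d,\,2s^2(t+1)\}$ large enough for Theorem~\ref{Engine}, and let $m$ be the number it provides. Let $m'=m+2k$. Let $r>d$ be sufficiently large in terms of $k$, $m'$ and $s$.

By Proposition~\ref{TameGauntlet}, $G$ contains an $(r,ck+d)$-gauntlet $(S,F,A_0,B_0)$. Each vertex in $A_0\cap B_0$ is adjacent to all of $S$. Since $G$ has no $K_{d+1,d+1}$-subgraph, there are at most $d$ such vertices. Delete them. Now $F$ has $ck$ disjoint $(A_0,B_0)$-paths, so $\kappa_F(A_0,B_0)\geq k$ by Lemma~\ref{Cover}. By Lemma~\ref{Tight}, an induced subgraph $G'$ of $F$ has a $k$-tight ordering $(A,v_1,\dots,v_n,B)$ and contains $k$ disjoint $(A_0,B_0)$-paths. By the definition of a gauntlet, every vertex in $S$ has a neighbour on each of these paths.

We now construct the pieces. For each $h\in S$, mark its first neighbour on each of the $k$ paths. Every long sequence has a long subsequence that is constant or strictly monotone. Applying this once for each path, we find distinct $h_1,\dots,h_{m's}\in S$ whose marks on each path either all coincide or occur in strictly monotone order. Since $m's>d$ and $G$ has no $K_{d+1,d+1}$-subgraph, the marks coincide on at most $d$ paths. Keep the other paths, of which there are at least $k/2$.

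For $1\leq j\leq m'$, let $\mathcal Q_j$ consist of the subpaths of the kept paths between the marks of $h_{(j-1)s+1}$ and $h_{js}$. All of these subpaths are pairwise disjoint. Each member of $\mathcal Q_j$ contains a neighbour of each of $h_{(j-1)s+1},\dots,h_{js}$. Since $K_{s,s}$ is not an induced minor of $G$,
\begin{equation}\label{NoAnti}
\text{no $s$ members of $\mathcal Q_j$ are pairwise anticomplete.}
\end{equation}
So the subgraph induced by the union of $\mathcal Q_j$ has fewer than $s$ components. Let $K^j$ be the vertex set of a component containing at least $k/(2s)$ members of $\mathcal Q_j$. At least $m$ of the sets $K^j$ avoid $A\cup B$, and are therefore pieces.

Let $K$ be one of these pieces, consisting of $\ell\geq k/(2s)$ subpaths. Contracting the subpaths gives an $\ell$-vertex graph with no stable set of size $s$, and hence with chromatic number at least $\ell/s$. Thus
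\[
\tw(G[K])\geq\ell/s-1\geq t.
\]

It remains to bound the width of $K$. Choose $s-1$ of the cuts $(X_i,Y_i)$ that divide $v_1,\dots,v_n$ into $s$ intervals, each containing the earliest vertex of at least $\lfloor\ell/s\rfloor$ of the subpaths in $K$. For each of these cuts, take a minimum cover of $(K\cap X_i,K\cap Y_i)$. Suppose that the covers have total size less than $\lfloor\ell/s\rfloor$. Then each interval contains the earliest vertex of a subpath that avoids every cover. This subpath lies entirely in that interval, and these $s$ subpaths are pairwise anticomplete, contrary to \eqref{NoAnti}. So one of the covers has size at least
\[
\frac{\lfloor\ell/s\rfloor}{s}\geq\frac{\ell}{2s^2}\geq\frac{k}{4s^3}.
\]
By Lemma~\ref{Cover}, $K$ has width at least $\varepsilon k$.

By Theorem~\ref{Engine} applied to $G'$, one of the $m$ pieces induces a circle graph. It has treewidth at least $t$, a contradiction.
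\end{proof}

\Cycles*

\begin{proof}
By Theorem~\ref{Main}, the graph has an induced circle graph with treewidth at least $12t+2$. Every such circle graph contains the required cycles, by Theorem~1 of~\cite{HIMW} and its proof.
\end{proof}

We give two further consequences. The first is that Theorem~\ref{Main} also holds for pathwidth.

\begin{cor}
For every graph $H$ and every $t\in\NN$, every graph with sufficiently large pathwidth contains $H$ as a vertex-minor, or has an induced subgraph that is a circle graph with pathwidth at least $t$.
\end{cor}

\begin{proof}
By Theorem~\ref{Main}, we may assume that the treewidth is bounded in terms of $H$ and $t$. A graph with bounded treewidth and large pathwidth contains a subdivision of a large complete binary tree, or the line graph of one, as an induced subgraph~\cite{Hickingbotham}. These graphs have large pathwidth. They are distance-hereditary, and so are circle graphs.
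\end{proof}

The second shows that many sparse classes contain every graph as a vertex-minor. For example, it applies to the layered-wheel-like graphs of~\cite{Wheel}, in which the vertices of degree at least four are pairwise far apart.

\begin{cor}
Let $\Delta\in\NN$. Let $\mathcal C$ be a class of unbounded treewidth such that, in each of its graphs, the vertices of degree greater than $\Delta$ induce a $K_\Delta$-minor-free subgraph. Then every graph is a vertex-minor of a graph in $\mathcal C$.
\end{cor}

\begin{proof}
Otherwise, Theorem~\ref{Cycles} gives cycles $C_1,\dots,C_{2\Delta}$ in some member of $\mathcal C$. The first $\Delta$ cycles form a $K_\Delta$-minor, and all their vertices have degree at least $2\Delta$.
\end{proof}

For the class of all graphs, the question in~\cite{HIMW} is the general problem of finding the induced obstructions to bounded treewidth. Theorem~\ref{Gauntlet} gives only a partial description there. For proper classes, what remains is quantitative, since the bound for circle graphs in~\cite{HIMW} is linear:
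\begin{quote}
For fixed $H$, can the number $w$ in Theorem~\ref{Main} be taken to be linear in $t$?
\end{quote}

\end{document}
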